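\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Rs}{\tilde X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\hh}{\mathfrak h}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\begin{document}

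\title[Chern classes of reflexive modules]{The Chern classes of reflexive modules over rational, elliptic and general surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every rank, the first Chern classes of the full sheaves (reflexive modules) of rational and minimally elliptic singularities. They are the solutions of a finite system of linear inequalities read from the resolution graph. For an arbitrary normal surface singularity these inequalities are still sufficient, and we characterize topologically the Chern classes of the full sheaves with $H^1=0$. For every elliptic singularity and every resolution we classify the full sheaves of rank one, and we give a necessary and sufficient condition on the Chern class in higher rank. Beyond the elliptic case, the rank one problem is shown to contain the Brill--Noether problem for curves.

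The results extend the classification theorems of N\'emethi and Romano-Vel\'azquez.
\end{abstract}

\maketitle

\section{Introduction}

Let $\pi\colon\Rs\to X$ be a resolution of a complex normal surface singularity $(X,o)$, with exceptional curve $E$. A reflexive $\cO_X$-module $M$ is determined by the vector bundle $(\pi^*M)^{\vee\vee}$, called its \emph{full sheaf}. Artin and Verdier~\cite{AV} explained the McKay correspondence through the first Chern classes of these bundles. Esnault~\cite{Es} and Wunram~\cite{Wu} carried the method to rational singularities. Kahn~\cite{Ka} reduced the minimally elliptic case to vector bundles on the fundamental cycle, and Fern\'andez de Bobadilla and Romano-Vel\'azquez~\cite{FR} treated the special modules of Gorenstein singularities.

Write $L=H_2(\Rs,\ZZ)$, $L'$ for its dual, $H=L'/L$, and $\cS'\subset L'$ for the Lipman cone. Let $s_h$ be the least element of $\cS'$ with class $h\in H$. N\'emethi and Romano-Vel\'azquez~\cite{NR} proved that the full sheaves of rank one of a rational singularity are the bundles $\cO(-s_h)$. They also listed those of a minimally elliptic singularity, on resolutions where $E$ is the support of the elliptic cycle and consists of smooth rational curves. Here we allow any rank and more general singularities.

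Let $r\ge1$ and $\ell'\in\cS'$. We say that $(r,\ell')$ is \emph{realized} if there is a full sheaf of rank $r$ with first Chern class $-\ell'$. With $\chi$ the Riemann--Roch function and $Z_{min}$ the fundamental cycle, consider the topological conditions
\begin{align}
-(\ell',\ell)&\le r\,\chi(-\ell) &&\text{for all $\ell\in L$ with $0<\ell\le Z_{min}$},\tag{A}\label{A}\\
-(\ell',\ell)&\ge r\,(1-\chi(\ell)) &&\text{for all $\ell\in L$ with $\ell>0$}.\tag{B}\label{B}
\end{align}
For $k\in L$ let $\hh(k)$ be the codimension of $H^0(\Rs,\Omega^2(-k))$ in $H^0(\Rs\setminus E,\Omega^2)$. The first result (Theorems~\ref{th:analytic} and~\ref{th:top}) has no hypothesis on the singularity.

\begin{mainthm}\label{T1}
Let $(X,o)$ be any normal surface singularity and $\pi$ any resolution.
\begin{enumerate}
\item If \eqref{A} holds, then $(r,\ell')$ is realized.
\item The pair $(r,\ell')$ is realized by a full sheaf with $H^1=0$ if and only if \eqref{A} and \eqref{B} hold.
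\item Among the generically generated bundles of rank $r$ and Chern class $-\ell'$ consider those with the least $h^1$. One of them is full if and only if the function $k\mapsto r\hh(k)+(\ell',k)$ on $L$ attains its minimum at some $k\le0$.
\end{enumerate}
\end{mainthm}

For the two families studied in \cite{NR}, condition \eqref{A} gives the complete list of Chern classes in all ranks (Theorems~\ref{th:rat} and~\ref{th:minell}).

\begin{mainthm}\label{T2}
Assume that $(X,o)$ is rational and $\pi$ is any resolution, or that $(X,o)$ is minimally elliptic and $\pi$ is minimal. Then $(r,\ell')$ is realized if and only if \eqref{A} holds. In the rational case the full sheaves realizing a given pair form one irreducible family.
\end{mainthm}

For other elliptic singularities \eqref{A} is no longer necessary, and the answer depends on the analytic structure. Theorem~\ref{th:ellrank} gives a necessary and sufficient condition in every rank. In rank one we can list the sheaves themselves.

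For $x\in\cS'$ let $B(x)$ be the largest connected union of curves orthogonal to $x$ which contains the support of the elliptic cycle, or the empty set if there is none. Let $A(x)\subset\Cl(X,o)$ consist of the classes of the line bundles with Chern class $-x$ which are trivial near $B(x)$. It is a coset of a connected subgroup of codimension $p_g(B(x))$. In Definition~\ref{def:Phi} we construct a finite set $\Phi_h\subset\cS'$ by starting from $s_h$ and adding fundamental cycles of subgraphs according to an explicit rule. The following is Theorem~\ref{th:ell}.

\begin{mainthm}\label{T3}
Let $(X,o)$ be any elliptic singularity and $\pi$ any resolution. The Chern classes of the full sheaves of rank one are exactly the cycles $-x$ with $x\in\bigcup_{h\in H}\Phi_h$. For $x\in\Phi_h$, the full sheaves with Chern class $-x$ correspond bijectively to the points of
\[
A(x)\setminus\bigcup\{A(y)\,:\,y\in\Phi_h,\ \dim A(y)=\dim A(x)-1\}.
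\]
\end{mainthm}

The singularity need not be Gorenstein, and its geometric genus and link are unrestricted. In the minimally elliptic case this also removes from \cite{NR} the assumptions on the resolution and on the exceptional curves.

One would like such a list for every normal surface singularity. Our last result (Theorem~\ref{th:BN}) shows that it would have to decide which special linear series exist on an arbitrary curve.

\begin{mainthm}\label{T4}
Let $g,d,\rho\ge0$ with $g-d+\rho\ge1$. There are a resolution graph and a class $\ell'$ with the following property. Every smooth projective curve $\Gamma$ of genus $g$ is an exceptional curve of a singularity with this graph whose full line bundles with Chern class $-\ell'$ are identified, by restriction to $\Gamma$, with a dense subset of $W^\rho_d(\Gamma)$.
\end{mainthm}

Thus for general singularities we do not determine the Chern classes which are realized only with non-minimal $h^1$. In higher rank we determine Chern classes, not isomorphism classes.

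Apart from \cite{NR}, the closest earlier work is that of Nagy and N\'emethi on Abel maps, for rational homology sphere links. Proposition~\ref{prop:h1} extends to vector bundles their formula for the $h^1$ of a general effective divisor \cite{NNd}. For $r=1$, condition \eqref{B} is their criterion for the dominance of the Abel map \cite{NN1}. In \cite{NN3} they stratify the Picard group of an elliptic singularity, with such a link and with good minimal resolution, by $h^1$ and by fixed components. The lemmas of Section~\ref{sec:rankone} overlap with that analysis.

Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:general} treats arbitrary singularities and Section~\ref{sec:rat} rational ones. Sections~\ref{sec:ell} and~\ref{sec:rankone} deal with elliptic singularities, in arbitrary rank and in rank one. Theorem~\ref{T4} is proved in Section~\ref{sec:BN}.

\section{Preliminaries}\label{sec:pre}

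A general reference for this section is \cite{NeBook}.

\subsection{The lattice and the Lipman cone}
The representative $X$ is Stein and is shrunk whenever necessary. The resolution need not be good. We write $E=\bigcup_vE_v$, $U=\Rs\setminus E$, $\cO=\cO_{\Rs}$ and $\Omega^2=\Omega^2_{\Rs}$. Cohomology is taken on $\Rs$ unless stated otherwise.

We identify $L'=H^2(\Rs,\ZZ)$ with the lattice of rational cycles spanned by the $E_v^*$, where $(E_v^*,E_w)=-\delta_{vw}$. Cycles are ordered coefficientwise, and $|\ell|$ is the support of $\ell$. The Lipman cone $\cS'$ is the monoid generated by the $E_v^*$, and $\cS'_h$ is its part of class $h$. Thus a line bundle is nef if and only if its Chern class lies in $-\cS'$. With $K=c_1(\Omega^2)$ we set $\chi(a)=-(a,a+K)/2$, so that
\[
\chi(a+b)=\chi(a)+\chi(b)-(a,b).
\]
If $\cF$ is a vector bundle of rank $r$ with $c_1(\cF)=-\ell'$, then for $\ell\in L$, $\ell>0$, Riemann--Roch gives
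\begin{equation}\label{eq:RR}
\chi(\cF|_\ell)=r\chi(\ell)-(\ell',\ell),\qquad \chi(\cF(\ell)|_\ell)=-r\chi(-\ell)-(\ell',\ell).
\end{equation}

Let $B$ be a connected union of exceptional curves. We denote by $\Rs_B$ the germ of $\Rs$ along $B$ and by $Z_B$ the fundamental cycle of $B$. We set $p_g(B)=h^1(\Rs_B,\cO)$ and $p_g(\emptyset)=0$. One has $\chi(Z_B)\le1$, with equality if and only if $\chi(\ell)>0$ for all $\ell>0$ supported on $B$ \cite{Ar}.

\begin{lemma}\label{lem:finite}
If \eqref{A} holds, then $r\chi(-\ell)+(\ell',\ell)\ge0$ for every $\ell\in L$ with $\ell\ge0$.
\end{lemma}
\begin{proof}
For $\ell>0$ set $\ell_1=\min\{\ell,Z_{min}\}>0$ and $\ell_2=\ell-\ell_1$. If $E_v\subset|\ell_2|$, then $\ell_1$ and $Z_{min}$ have the same $E_v$-coefficient, so $(\ell_1,E_v)\le(Z_{min},E_v)\le0$. Hence $\chi(-\ell)\ge\chi(-\ell_1)+\chi(-\ell_2)$, and we conclude by induction.
\end{proof}

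\subsection{Duality and vanishing}
For a cycle $Z\ge0$ let $\omega_Z=\Omega^2(Z)/\Omega^2$. By Serre duality and the theorem on formal functions, a vector bundle $\cF$ satisfies
\begin{equation}\label{eq:dual}
H^1(\cF|_Z)^*=H^0(\cF^\vee\otimes\omega_Z),\qquad H^1(\cF)^*=\bigcup_{Z\ge0}H^0(\cF^\vee\otimes\omega_Z).
\end{equation}
The \emph{pole cycle} of $\eta\in H^1(\cF)^*$ is the least $Z$ with $\eta\in H^0(\cF^\vee\otimes\omega_Z)$. As a section over its pole cycle, $\eta$ vanishes identically on no reduced component. We also use the duality $H^1_E(\cF)^*=H^1(\cF^\vee\otimes\Omega^2)$, and the Grauert--Riemenschneider theorem: $H^1(\cL\otimes\Omega^2)=0$ for every nef line bundle $\cL$.

\subsection{Full sheaves}
A vector bundle is \emph{generically generated} if its global sections generate it at a general point of each $E_v$. They always generate it on $U$.

\begin{proposition}[{\cite[Proposition~1.2]{Ka}}]\label{prop:Kahn}
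A vector bundle $\cM$ is full if and only if it is generically generated and $H^0(\Rs,\cM)=H^0(U,\cM)$.
\end{proposition}

If $\cM$ is generically generated of rank $r$, then $r$ general sections give an inclusion $\cO^r\subset\cM$. The support of the cokernel contains no $E_v$, so it is Stein. It follows that $-c_1(\cM)\in\cS'$, that $H^1(\cO^r)\to H^1(\cM)$ is onto, and that
\begin{equation}\label{eq:GR}
H^1(\cM\otimes\cL\otimes\Omega^2)=0\quad\text{for every nef line bundle $\cL$.}
\end{equation}
If $\cM$ is full and $\ell>0$, then $H^0(\cM)=H^0(\cM(\ell))$, and therefore
\begin{equation}\label{eq:inj}
h^0(\cM(\ell)|_\ell)\le h^1(\cM).
\end{equation}

For any vector bundle $\cF$ consider the finite number
\[
e(\cF)=\dim H^0(U,\cF)/H^0(\Rs,\cF)+h^1(\cF).
\]
Thus $e(\cO^r)=rp_g$ and $e(\cF)\ge h^1(\cF)$. A generically generated $\cF$ is full exactly when $e(\cF)=h^1(\cF)$. This equality holds for any $\cF$ with $H^1(\cF^\vee\otimes\Omega^2)=0$, because then $H^1_E(\cF)=0$. If $\cF'\subset\cF$ are vector bundles which agree on $U$, the long exact sequence gives
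\begin{equation}\label{eq:colength}
\dim \frac{H^0(\cF)}{H^0(\cF')}=\chi(\cF/\cF')+h^1(\cF)-h^1(\cF'),\qquad e(\cF')=e(\cF)+\chi(\cF/\cF').
\end{equation}

\section{Full sheaves of arbitrary singularities}\label{sec:general}

Fix a vector bundle $\cG$ of rank $r$ and a class $\ell'=\sum a_vE_v^*\in\cS'$. The case $\cG=\cO^r$ gives Theorem~\ref{T1}; other bundles will be needed in Section~\ref{sec:ell}.

\begin{definition}
An \emph{enlargement} of $\cG$ of type $\ell'$ is a vector bundle $\cF\supset\cG$ of rank $r$ such that the support of $\cF/\cG$ contains no $E_v$ and $c_1(\cF)=c_1(\cG)-\ell'$.
\end{definition}

We construct enlargements from transversal discs, as in \cite{AV,FR}. Choose distinct smooth points $p_i$ of $E$, with $a_v$ of them on $E_v$. At each $p_i$ choose coordinates $(t,u)$ with $E=\{t=0\}$, and a trivialization of $\cG$. Fix a large integer $N$. Let $\delta=(\gamma_i,\varphi_i)_i$, where $\gamma_i\in\CC[t]$ and $\varphi_i\in\CC[t]^r$ have degree less than $N$, the value $\gamma_i(0)$ lies in a small disc around $0$, and $\varphi_i(0)\neq0$. These parameters form a connected complex manifold.

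Let $D$ be the union of the discs $\{u=\gamma_i(t)\}$. Pairing with the $\varphi_i$ defines a surjection $\varphi\colon\cG^\vee\to\cO_D$, and
\[
\cF_\delta=(\ker\varphi)^\vee
\]
is an enlargement of type $\ell'$. By a \emph{general} $\delta$ we mean one outside a proper analytic subset, for $N$ sufficiently large.

\begin{proposition}\label{prop:h1}
Every enlargement $\cF$ of $\cG$ of type $\ell'$ satisfies
\[
h^1(\cF)\ge\max_{Z\ge0}\,\{h^1(\cG|_Z)+(\ell',Z)\}.
\]
Equality holds for $\cF=\cF_\delta$ with $\delta$ general.
\end{proposition}
\begin{proof}
The map $\cG|_Z\to\cF|_Z$ is injective, with cokernel of length $-(\ell',Z)$. Since $h^1(\cF)\ge h^1(\cF|_Z)$, the inequality follows.

Choose $Z$ so large that $V:=H^1(\cG)^*=H^0(\cG^\vee\otimes\omega_Z)$. Let $z_i$ be the coefficient of $Z$ at the curve through $p_i$, and take $N\ge z_i$ for all $i$. For $c=(c_i)$ with $0\le c_i\le z_i$ set
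\[
P_c=\bigoplus_i t^{-c_i}\CC[[t]]\big/\CC[[t]].
\]
Define $\rho_\delta\colon V\to P_z$ by sending $\eta$ to the polar parts of the series $\langle\varphi_i(t),\eta(t,\gamma_i(t))\rangle$. This linear map depends holomorphically on $\delta$. Tensoring $0\to\cF_\delta^\vee\to\cG^\vee\to\cO_D\to0$ with $\omega_{Z'}$ for $Z'\ge Z$, and using \eqref{eq:dual}, we get $H^1(\cF_\delta)^*=\ker\rho_\delta$.

We restrict $\delta$ to the set where each of the finitely many induced maps $V\to P_z/P_c$ has its maximal rank. Let $c$ be the largest vector with $P_c\subset\im\rho_\delta$. It is determined by these ranks, so it is independent of $\delta$. The spaces $V'_\delta=\rho_\delta^{-1}(P_c)$ form a holomorphic subbundle of the trivial bundle with fibre $V$. We claim that $V'_\delta$ is locally constant.

Let $\eta_\delta$ be a local holomorphic section of this subbundle, and let $\partial$ be a tangent vector to the parameter space. Then
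\begin{equation}\label{eq:diff}
(\partial\rho)(\eta)+\rho(\partial\eta)\in P_c,
\end{equation}
so $(\partial\rho)(\eta)\in\im\rho$. Let $\partial$ move either $\gamma_i$ or one fixed entry of $\varphi_i$ in the direction of a polynomial $b(t)$. Then $(\partial\rho)(\eta)=b(t)w$, where $w$ lies in the $i$-th summand of $P_z$ and does not depend on $b$. As $b$ is arbitrary, $\CC[[t]]w\subset\im\rho$. The maximality of $c$ gives $w\in P_c$, and then \eqref{eq:diff} gives $\partial\eta\in V'_\delta$. These vectors $\partial$ span the tangent space, which proves the claim.

Consequently, for a fixed $\eta\in V'_\delta$, the series $\langle\varphi_i,\eta(t,\gamma_i)\rangle$ has a pole of order at most $c_i$ for all nearby $(\gamma_i,\varphi_i)$. So $\eta$ has a pole of order at most $c_i$ along the exceptional curve through $p_i$. Let $Y$ be the cycle whose $E_v$-coefficient is $\min\{c_i:p_i\in E_v\}$ if $a_v>0$, and is that of $Z$ otherwise. We have shown that $V'_\delta\subset H^0(\cG^\vee\otimes\omega_Y)$, and the reverse inclusion is clear. Since $\rho_\delta(V'_\delta)=P_c$, each $c_i$ equals the corresponding coefficient of $Y$. Hence $\dim P_c=-(\ell',Y)$, and
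\[
h^1(\cF_\delta)=\dim V'_\delta-\dim P_c=h^1(\cG|_Y)+(\ell',Y).\qedhere
\]
\end{proof}

For $k\in L$ define
\[
\hh_\cG(k)=\dim H^0(U,\cG^\vee\otimes\Omega^2)\big/H^0(\Rs,\cG^\vee\otimes\Omega^2(-k)).
\]
Thus $\hh=\hh_\cO$. If $\ell\in L$ and $H^1(\cG^\vee\otimes\Omega^2(-\ell))=0$, then \eqref{eq:dual} yields
\begin{equation}\label{eq:hG}
h^1(\cG(\ell)|_Z)=\hh_\cG(\ell)-\hh_\cG(\ell-Z)\quad(Z\ge0),\qquad h^1(\cG(\ell))=\hh_\cG(\ell).
\end{equation}
In particular $\hh(-Z)=p_g-h^1(\cO_Z)$ for $Z\ge0$.

\begin{proposition}\label{prop:e}
Every enlargement $\cF$ of $\cG$ of type $\ell'$ satisfies
\[
e(\cF)\ge e(\cG)-\min_{k\in L}\,\{\hh_\cG(k)+(\ell',k)\}.
\]
Equality holds for $\cF=\cF_\delta$ with $\delta$ general.
\end{proposition}
\begin{proof}
Choose $\ell_0\in L$ such that $\cG^\vee(-\ell_0)$ is globally generated. Let $\ell>0$ be an integral cycle with $\ell-\ell_0-\ell'\in\cS'$. Such cycles are arbitrarily large, and the condition does not involve $\cF$.

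If $D$ is the divisor of the determinant of $\cG\to\cF$, then $\cG^\vee(-D)\subset\cF^\vee$, with quotient supported on the Stein curve $D$. The line bundles $\cO(\ell_0-\ell)$ and $\cO(\ell_0-\ell-D)$ are nef. So by \eqref{eq:GR} both $\cG^\vee\otimes\Omega^2(-\ell)$ and $\cF^\vee\otimes\Omega^2(-\ell)$ have vanishing $H^1$. Hence $e=h^1$ for $\cG(\ell)$ and for $\cF(\ell)$. By \eqref{eq:colength} and \eqref{eq:RR},
\[
e(\cF)-e(\cG)=h^1(\cF(\ell))-h^1(\cG(\ell))-(\ell',\ell).
\]
Apply Proposition~\ref{prop:h1} to $\cG(\ell)\subset\cF(\ell)$, use \eqref{eq:hG}, and put $k=\ell-Z$. This gives
\[
e(\cF)-e(\cG)\ge-\min_{k\le\ell}\,\{\hh_\cG(k)+(\ell',k)\},
\]
with equality for general $\cF_\delta$. Letting $\ell$ grow, we see that the minimum over $L$ exists and that the stated inequality holds. The equality for one fixed $\ell$ gives the opposite inequality for general $\cF_\delta$.
\end{proof}

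\begin{theorem}\label{th:analytic}
Set $f(k)=r\hh(k)+(\ell',k)$, $\mu=\min_{k\in L}f(k)$ and $\mu_-=\min_{k\le0}f(k)$. The least value of $h^1$ on the generically generated bundles of rank $r$ and Chern class $-\ell'$ is
\begin{equation}\label{eq:minh1}
rp_g-\mu_-=\max_{Z\ge0}\,\{r\,h^1(\cO_Z)+(\ell',Z)\}.
\end{equation}
It is attained by a full sheaf if and only if $\mu=\mu_-$.
\end{theorem}
\begin{proof}
These bundles are the enlargements of $\cO^r$ of type $\ell'$, so the first assertion is Proposition~\ref{prop:h1}. If $\cM$ is full, then $h^1(\cM)=e(\cM)\ge rp_g-\mu$ by Proposition~\ref{prop:e}. Since $\mu\le\mu_-$, the equality $h^1(\cM)=rp_g-\mu_-$ forces $\mu=\mu_-$. Conversely, if $\mu=\mu_-$, then for general $\delta$
\[
e(\cF_\delta)=rp_g-\mu_-\le h^1(\cF_\delta)\le e(\cF_\delta).
\]
So $\cF_\delta$ is full and has the least $h^1$.
\end{proof}

The next lemma compares the analytic terms with $\chi$.

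\begin{lemma}\label{lem:compare}
\textup{(a)} Every $k\in L$ can be written as $k=\ell-Z$ with $\ell,Z\ge0$ and $\hh(k)\ge\hh(-Z)+\chi(-\ell)$.

\textup{(b)} Every cycle $Z>0$ is a sum of cycles $\ell_i>0$ with $h^1(\cO_Z)\le\sum_i(1-\chi(\ell_i))$.
\end{lemma}
\begin{proof}
Let $\cN$ be a line bundle on a cycle $Z$. Suppose that for each $E_v\subset|Z|$ some section of $\cN$ does not vanish identically on $E_v$. Then a general section gives an injection $\cO_Z\to\cN$ with cokernel of finite length, so
\begin{equation}\label{eq:star}
h^1(\cN)\le h^1(\cO_Z).
\end{equation}

(a) Put $k^+=\max\{k,0\}$. For $m\in L$ with $m\ge k^+$ let $W(m)=H^0(\cO(m)/\cO(k))$. These spaces increase with $m$, and by Riemann--Roch
\begin{equation}\label{eq:W}
h^1(\cO(m)/\cO(k))=\dim W(m)-\chi(-k)+\chi(-m).
\end{equation}
Fix such an $m$ in $\cS'$. By Grauert--Riemenschneider, $\hh(m)=\hh(0)+\chi(\Omega^2|_m)=p_g+\chi(-m)$. By \eqref{eq:hG} the left side of \eqref{eq:W} is $\hh(m)-\hh(k)$. Thus $\hh(k)=p_g+\chi(-k)-\dim W(m)$.

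Choose $\ell$ minimal with $k^+\le\ell\le m$ and $W(\ell)=W(m)$, and set $Z=\ell-k$. Then \eqref{eq:W} for $\ell$ gives
\[
\hh(k)=p_g+\chi(-\ell)-h^1(\cO_Z(\ell)).
\]
Let $E_v\subset|Z|$. If $\ell_v>k^+_v$, then by minimality some section of $\cO_Z(\ell)$ does not vanish on $E_v$. If $\ell_v=k_v^+$, then $\ell_v=0$ because $\ell_v>k_v$, and the canonical section of $\cO(\ell)$ does not vanish on $E_v$. So \eqref{eq:star} gives $h^1(\cO_Z(\ell))\le h^1(\cO_Z)=p_g-\hh(-Z)$.

(b) If $h^0(\cO_Z)=1$, take $\ell_1=Z$. Otherwise some nonzero section of $\cO_Z$ vanishes on a reduced component of $Z$. Let $Z_1$ be the largest subcycle on which it vanishes, so that $0<Z_1<Z$. Then \eqref{eq:star} applies to $\cO_{Z-Z_1}(-Z_1)$, whence $h^1(\cO_Z)\le h^1(\cO_{Z_1})+h^1(\cO_{Z-Z_1})$. Now use induction on $Z$.
\end{proof}

\begin{theorem}\label{th:top}
If \eqref{A} holds, then $(r,\ell')$ is realized. It is realized by a full sheaf with $H^1=0$ if and only if \eqref{A} and \eqref{B} hold.
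\end{theorem}
\begin{proof}
Assume \eqref{A}, and write $k=\ell-Z$ as in Lemma~\ref{lem:compare}(a). By Lemma~\ref{lem:finite},
\[
f(k)\ge f(-Z)+r\chi(-\ell)+(\ell',\ell)\ge f(-Z).
\]
Hence $\mu=\mu_-$, and there is a full sheaf whose $h^1$ is \eqref{eq:minh1}. If \eqref{B} holds too, this number is zero by Lemma~\ref{lem:compare}(b).

Conversely, let $\cM$ be full with $H^1(\cM)=0$. By \eqref{eq:inj} we have $\chi(\cM(\ell)|_\ell)\le0$ for $\ell>0$, which gives \eqref{A}. Moreover \eqref{eq:minh1} vanishes, so $-(\ell',\ell)\ge rh^1(\cO_\ell)\ge r(1-\chi(\ell))$.
\end{proof}

\section{Full sheaves of rational singularities}\label{sec:rat}

In this section $p_g=0$. For each $\ell'\in L'$ there is then a unique line bundle $\cO(\ell')$ with Chern class $\ell'$.

\begin{theorem}\label{th:rat}
Let $(X,o)$ be rational and let $\pi$ be any resolution. Then $(r,\ell')$ is realized if and only if \eqref{A} holds. The full sheaves realizing it are exactly the middle terms of the extensions
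\[
0\to\cO^{r-1}\to\cM\to\cO(-\ell')\to0
\]
whose classes lie in a certain Zariski open subset of the vector space $H^1(\cO(\ell'))^{r-1}$.
\end{theorem}
\begin{proof}
Since $H^1(\cO)=0$, every generically generated bundle has $H^1=0$. So the first assertion follows from Theorem~\ref{th:top}.

By \cite[Lemma~2.2]{Es}, a bundle $\cM$ is full if and only if it is globally generated and $H^1(\cM^\vee\otimes\Omega^2)=0$. In that case $r-1$ general sections are independent at every point of the curve $E$, and they give an extension as stated. Conversely, $\cO(-\ell')$ is globally generated by \cite[Theorem~12.1]{Li}, hence so is the middle term of any such extension. This middle term is full if and only if the connecting map $H^0(\Omega^2)^{r-1}\to H^1(\cO(\ell')\otimes\Omega^2)$ is onto. That is a Zariski open condition on the extension class.
\end{proof}

\begin{remark}
(a) The use of these extensions goes back to \cite{AV,Es}. The new point is the criterion for the open set to be nonempty.

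(b) For $r=1$, condition \eqref{A} says that $\chi(\ell'-\ell)\ge\chi(\ell')$ for all $\ell>0$. If $\ell'=s_h+\ell$ with $\ell>0$, then $\chi(\ell')-\chi(s_h)=\chi(\ell)-(s_h,\ell)>0$. So $s_h$ is the only candidate in its class. Every class contains a reflexive module, and we recover the first theorem of \cite{NR}.

(c) On the minimal resolution $\chi(-\ell)>0$ for $\ell>0$. So the ranks which occur with Chern class $-\ell'$ are exactly the positive integers $r\ge\max_{0<\ell\le Z_{min}}\{-(\ell',\ell)/\chi(-\ell)\}$.
\end{remark}

\section{Full sheaves of elliptic singularities}\label{sec:ell}

In this section and the next, $(X,o)$ is elliptic and $C$ is the minimally elliptic cycle. Thus $\chi(C)=0$ and $\chi(\ell)\ge0$ for all $\ell>0$. If $\ell>0$ and $\chi(\ell)=0$, then $\ell\ge C$ and $|\ell|$ is connected \cite{La}. For connected $B$ it follows that $\chi(Z_B)=0$ if $B\supset|C|$, and $\chi(Z_B)=1$ otherwise.

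For $x\in\cS'$ let $x^\perp$ be the union of the curves $E_v$ with $(x,E_v)=0$. If $(x,C)=0$, then $B(x)$ is the connected component of $x^\perp$ containing $|C|$. Otherwise $B(x)=\emptyset$.

\begin{lemma}\label{lem:local}
Let $\cL$ be a line bundle with $c_1(\cL)=-x$, $x\in\cS'$. Let $Y$ be the pole cycle of a nonzero $\eta\in H^1(\cL)^*$. Then $\chi(Y)=0$, $|Y|\subset B(x)$, and $\eta$ trivializes $\cL^{-1}\otimes\omega_Y$. In particular $h^1(\cL)=h^1(\Rs_B,\cL)$ for every connected $B\supset B(x)$, and $h^1(\cL)=0$ if $B(x)=\emptyset$.
\end{lemma}
\begin{proof}
The section $\eta$ shows that $\cL^{-1}\otimes\omega_Y$ has nonnegative degree on each component of $Y$. Its total degree is $(x,Y)-2\chi(Y)\le0$. So all these degrees vanish, $\eta$ has no zeros, and $(x,Y)=\chi(Y)=0$. Hence $|Y|$ is connected and lies between $|C|$ and $x^\perp$. The last assertion follows from \eqref{eq:dual}.
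\end{proof}

The next lemma is a version of known properties of the elliptic sequence; compare \cite{Ne,Ok}.

\begin{lemma}\label{lem:chain}
The cycles $Y>0$ with $\omega_Y\cong\cO_Y$ form a chain $C=Y_1<\dots<Y_{p_g}$, and $h^0(\cO_{Y_j})=h^1(\cO_{Y_j})=j$. If $B\supset|C|$ is connected and $j=p_g(B)$, then $|Y_j|\subset B$ and $H^1(\Rs_B,\cO)=H^1(\cO_{Y_j})$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:local} these cycles are the pole cycles of the nonzero elements of $H^1(\cO)^*$. They are connected, so a section of $\cO_Y$ is either a unit or vanishes on all of $|Y|$.

Let $\eta,\eta'$ have pole cycles $Y,Y'$. A general linear combination has pole cycle $Y''=\max\{Y,Y'\}$. If $Y\ne Y''$, then $\eta$ is a non-unit section of $\omega_{Y''}\cong\cO_{Y''}$. So $Y$ is strictly smaller than $Y''$ along every component of $Y''$. This cannot happen for both $Y$ and $Y'$, so the cycles form a chain.

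Put $Y_0=0$. The non-units in $H^0(\omega_{Y_j})$ form a hyperplane, and this hyperplane is $H^0(\omega_{Y_{j-1}})$. This gives the dimensions and the length of the chain. Since $h^1(\cO_C)\ge1$, we have $Y_1=C$. The last assertion follows from \eqref{eq:dual} on $\Rs_B$.
\end{proof}

We keep the convention $Y_0=0$. For minimally elliptic singularities, the trivial quotients in the next lemma already appear in \cite{Ka}.

\begin{lemma}\label{lem:quot}
Let $\cM$ be generically generated of rank $r$. There are integers $p_g\ge j_1\ge\dots\ge j_r\ge0$ and a surjection $\psi\colon\cM\to\cT=\bigoplus_{c=1}^r\cO_{Y_{j_c}}$ such that $h^1(\cM)=h^1(\cT)$. Moreover $\psi(\cO^r)=\cT$ if $\cO^r\subset\cM$ is given by general sections.
\end{lemma}
\begin{proof}
Set $H_j=\Hom(\cM,\omega_{Y_j})\subset H^1(\cM)^*$. For $\eta\in H^1(\cM)^*$ and a general $s\in H^0(\cM)$, the element $\eta(s)\in H^1(\cO)^*$ has the same pole cycle as $\eta$. So this cycle is one of the $Y_j$, and $H^1(\cM)^*=H_{p_g}$.

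Identify $\omega_{Y_j}$ with $\cO_{Y_j}$, and let $W_j$ be the image of $H_j$ in $\Hom(\cM,\cO_C)$. Restriction from $Y_j$ to $Y_{j-1}$ shows that $W_1\supset W_2\supset\cdots$. Recall that $H^0(\cO_C)=\CC$ and that $\cM$ is generically generated. So $\eta\in H_j$ restricts to zero on $C$ if and only if no $\eta(s)$ is a unit, that is, if and only if $\eta\in H_{j-1}$. Thus $h^1(\cM)=\sum_j\dim W_j$.

Choose a basis $\bar\eta_1,\dots,\bar\eta_n$ of $W_1$ adapted to the flag. Let $j_c$ be maximal with $\bar\eta_c\in W_{j_c}$, and number the basis so that the $j_c$ decrease. Lift $\bar\eta_c$ to $\eta_c\colon\cM\to\cO_{Y_{j_c}}$. Then $\sum_c j_c=h^1(\cM)$. The functionals $s\mapsto\bar\eta_c(s)\in\CC$ on $H^0(\cM)$ are independent. By Nakayama's lemma $\psi=(\eta_1,\dots,\eta_n)$ is onto, so $n\le r$, and the images of $r$ general sections already generate its target. Put $j_c=0$ for $c>n$.
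\end{proof}

\begin{theorem}\label{th:ellrank}
Let $(X,o)$ be elliptic and let $\pi$ be any resolution. Then $(r,\ell')$ is realized if and only if there are integers $p_g\ge j_1\ge\dots\ge j_r\ge0$ with $(\ell',Y_{j_r})=0$, and a surjection $\cO^r\to\cT=\bigoplus_c\cO_{Y_{j_c}}$, whose kernel $\cG$ satisfies
\begin{equation}\label{eq:crit}
\hh_\cG(k)+(\ell',k)\ge\hh_\cG(0)\qquad\text{for all $k\in L$.}
\end{equation}
\end{theorem}
\begin{proof}
Any such kernel $\cG$ is locally free. Since $\chi(\cT)=0$, we have $e(\cG)=rp_g$. The exact sequence
\[
0\to(\Omega^2)^r\to\cG^\vee\otimes\Omega^2\to\textstyle\bigoplus_c\omega_{Y_{j_c}}\to0
\]
gives $\hh_\cG(0)=rp_g-h^1(\cT)$. Let $\nu$ be the minimum of the left side of \eqref{eq:crit}.

Let $\cM$ realize $(r,\ell')$. Take $\psi$ and $\cO^r\subset\cM$ as in Lemma~\ref{lem:quot}, and set $\cF=\ker\psi$ and $\cG=\cO^r\cap\cF$. The bundle $\cM$ is trivial on $Y_{j_r}$, so $(\ell',Y_{j_r})=0$. Since $\cF/\cG\cong\cM/\cO^r$, the bundle $\cF$ is an enlargement of $\cG$ of type $\ell'$. By \eqref{eq:colength} and Proposition~\ref{prop:e},
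\[
h^1(\cT)=h^1(\cM)=e(\cM)=e(\cF)\ge rp_g-\nu.
\]
This is \eqref{eq:crit}.

Conversely, assume \eqref{eq:crit}. Take a general $\delta$ for $\cG$, with surjection $\varphi\colon\cG^\vee\to\cO_D$. No $p_i$ lies on $|Y_{j_r}|$, so the dual map $\cO^r\to\cG^\vee$ is nonzero at each $p_i$. Hence $\varphi|_{\cO^r}$ is still onto, and $\cM=(\ker\varphi|_{\cO^r})^\vee$ is an enlargement of $\cO^r$ of type $\ell'$. The quotient of $\ker\varphi$ by $\ker\varphi|_{\cO^r}$ is $\cG^\vee/\cO^r$. Dualizing, we get $\cF_\delta\subset\cM$ with quotient $\cT$. Therefore
\[
e(\cM)=e(\cF_\delta)=rp_g-\nu=h^1(\cT)\le h^1(\cM),
\]
and $\cM$ is full.
\end{proof}

If $p_g=1$, then $\cG\cong\cO(-C)^n\oplus\cO^{r-n}$ for some $n$, and \eqref{eq:crit} reads
\[
n\,\hh(k-C)+(r-n)(\hh(k)-1)+(\ell',k)\ge0.
\]
In the minimally elliptic case the answer is topological.

\begin{theorem}\label{th:minell}
Let $(X,o)$ be minimally elliptic and let $\pi$ be the minimal resolution. Then $(r,\ell')$ is realized if and only if \eqref{A} holds.
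\end{theorem}
\begin{proof}
Sufficiency is part of Theorem~\ref{th:top}. Let $\cM$ be full and set $n=h^1(\cM)$. Here $p_g=1$ and $C=Z_{min}$ \cite{La}, so Lemma~\ref{lem:quot} gives a surjection $\cM\to\cO_C^n$. Let $0<\ell\le Z_{min}$. Then $\cM(\ell)|_\ell$ surjects onto $\cO_\ell(\ell)^n$. As $K$ is nef, $h^1(\cO_\ell(\ell))\ge\chi(-\ell)\ge1$. Together with \eqref{eq:inj} this gives
\[
h^1(\cM(\ell)|_\ell)\ge n\ge h^0(\cM(\ell)|_\ell).
\]
So $\chi(\cM(\ell)|_\ell)\le0$, which is \eqref{A}.
\end{proof}

\section{Rank one full sheaves of elliptic singularities}\label{sec:rankone}

The reflexive modules of rank one form the group $\Cl(X,o)=\Pic(\Rs)/L$. Fix $h\in H$, and let $\Cl_h$ be the set of modules whose full sheaf has Chern class in $-\cS'_h$. For $M\in\Cl_h$ and $x\in\cS'_h$, let $\cL_x=\cL_x(M)$ be the unique twist of the full sheaf of $M$ by an integral cycle which has Chern class $-x$. The map $M\mapsto\cL_x(M)$ identifies $\Cl_h$ with the set of line bundles with this Chern class. Since $s_h=\min\cS'_h$, the bundle $\cL_{s_h}$ contains the full sheaf. Hence
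\begin{equation}\label{eq:start}
H^0(\Rs,\cL_{s_h})=H^0(U,\cL_{s_h}).
\end{equation}
Set $g(x)=p_g(B(x))$ and
\[
A(x)=\{M\in\Cl_h:\ \cL_x(M)\text{ is trivial on }\Rs_{B(x)}\},
\]
with $A(x)=\Cl_h$ if $B(x)=\emptyset$.

\begin{lemma}\label{lem:cosets}
There are connected subgroups $\Pic^0(\Rs)=G_0\supset G_1\supset\dots\supset G_{p_g}$, with $\dim G_j=p_g-j$, such that each $A(x)$ is a coset of $G_{g(x)}$. A module $M\in\Cl_h$ lies in $A(x)$ if and only if $\cL_x$ is trivial on $Y_{g(x)}$, and in that case $h^1(\cL_x)=g(x)$.
\end{lemma}
\begin{proof}
Let $\ell>0$ with $\chi(\ell)=0$, and let $E_w\not\subset|\ell|$ meet $|\ell|$. Then $\chi(E_w)=1$ and $0\le\chi(\ell+E_w)=1-(\ell,E_w)$. Hence
\begin{equation}\label{eq:adj}
(\ell,E_w)=1,\qquad\chi(\ell+E_w)=0.
\end{equation}
So $E$ is obtained from any connected $B\supset|C|$ by attaching trees of smooth rational curves, and $H^1(E,\ZZ)=H^1(B,\ZZ)$. Let $j=p_g(B)$. By Lemma~\ref{lem:chain} and the exponential sequence, $\Pic^0(\Rs_B)=\Pic^0(Y_j)$. The restriction from $\Pic^0(\Rs)$ to this group is onto, and its kernel $G_j$ is isomorphic to $\ker\big(H^1(\cO)\to H^1(\cO_{Y_j})\big)$. The value of $h^1$ comes from Lemma~\ref{lem:local}.
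\end{proof}

\begin{lemma}\label{lem:step}
Let $x\in\cS'_h$ with $B=B(x)\ne\emptyset$, and set $y=x+Z_B$. Then $y\in\cS'_h$ and $B(y)\subsetneq B$. For every $M\in\Cl_h$,
\[
\dim H^0(\cL_x)/H^0(\cL_y)=h^1(\cL_x)-h^1(\cL_y)=
\begin{cases}1&\text{if }M\in A(x),\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}
\begin{proof}
If $E_w\not\subset B$ meets $B$, then $(x,E_w)\le-1$, and $(Z_B,E_w)=1$ by \eqref{eq:adj}. It follows that $y\in\cS'$.

Suppose that $B(y)\not\subset B$. Among the curves common to $B$ and $B(y)$, let $B_1$ be the connected component containing $|C|$. Some curve $E_w\not\subset B$ meets $B_1$, and $(Z_B,Z_{B_1})=(y-x,Z_{B_1})=0$. Then $\chi(Z_B+Z_{B_1}+E_w)=-1$, which is impossible. So $B(y)\subset B$, and the inclusion is strict because $(y,Z_B)<0$.

The first equality in the formula is \eqref{eq:colength}, since $\chi(\cL_x|_{Z_B})=0$. Consider a nonzero section of $\cL_x$ near $B$. The part of its divisor supported on $B$ is anti-nef on $B$, so it is either zero or at least $Z_B$. In the first case the section trivializes $\cL_x$ near $B$. This settles the case $M\notin A(x)$.

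If $M\in A(x)$, Lemma~\ref{lem:local} lets us compute both values of $h^1$ on $\Rs_B$, where $\cL_x$ is trivial. By \eqref{eq:colength} their difference is the codimension of $H^0(\Rs_B,\cO(-Z_B))$ in $H^0(\Rs_B,\cO)$. This is the codimension of the maximal ideal, namely one.
\end{proof}

\begin{definition}\label{def:Phi}
Set $t_0=s_h$, and $t_{i+1}=t_i+Z_{B(t_i)}$ as long as $B(t_i)\ne\emptyset$. By Lemma~\ref{lem:step} this sequence ends with some $t_n$, and $A(t_n)=\Cl_h$.

A \emph{successor} of $x\in\cS'_h$ is a cycle $y=x+Z_R$, where $R\ne B(x)$ is a connected component of $x^\perp$, such that $y\in\cS'$ and $g(y)=g(x)+1$. It is \emph{admissible} if $A(y)\ne A(t_j)$ for all $j$. Equivalently, $\cO(y-t_j)$ is nontrivial on $Y_{g(y)}$ whenever $g(t_j)=g(y)$.

We let $\Phi_h$ be the smallest set which contains $t_0,\dots,t_n$ and is closed under taking admissible successors. It is finite, since $g(y)\le p_g$.
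\end{definition}

For $h=0$ the $t_i$ are the partial sums of Yau's elliptic sequence \cite{Ya}. For the class of the canonical cycle compare \cite{NN3}.

\begin{lemma}\label{lem:succ}
\textup{(a)} If $y$ is a successor of $x$, then $A(y)\subset A(x)$, and $H^0(\cL_y)=H^0(\cL_x)$ for $M\in A(y)$.

\textup{(b)} If $M\in A(x)$ and $\cL_x$ has a fixed component, then $M\in A(y)$ for some successor $y$ of $x$.
\end{lemma}
\begin{proof}
(a) The curve $R$ is disjoint from $B(x)$. So $B(x)\subset B(y)$, and $\cL_x=\cL_y$ near $B(x)$. This gives the inclusion. By \eqref{eq:colength} the codimension of $H^0(\cL_y)$ in $H^0(\cL_x)$ is $\chi(Z_R)+g(x)-g(y)=0$.

(b) Let $F>0$ be the fixed cycle of $\cL_x$, and set $x'=x+F$. The bundle $\cL_{x'}$ has no fixed component. So $x'\in\cS'$, and $M\in A(x')$ by Lemma~\ref{lem:step}. Now \eqref{eq:colength} gives
\[
g(x')-g(x)=\chi(F)-(x,F).
\]
Put $Y=Y_{g(x')}$, so that $(x',Y)=0$ and $\chi(Y)=0$. Let $D$ be a union of transversal discs with $c_1(\cO(D))=-x$. The bundle $\cO(D)$ is trivial near $B(x)$, so $h^1(\cO(D))=g(x)$. Proposition~\ref{prop:h1} then gives $g(x)\ge g(x')+(x,Y)$. Therefore
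\[
\chi(F)-(x,F)\le-(x,Y)=(F,Y)=\chi(F)-\chi(F+Y)\le\chi(F).
\]
As $x\in\cS'$, we conclude that $(x,F)=0$, that is, $|F|\subset x^\perp$.

Let $R$ be a connected component of $x^\perp$ meeting $|F|$. Since $x'\in\cS'$, the part of $F$ on $R$ is anti-nef on $R$, so $F\ge Z_R$. By Lemma~\ref{lem:step}, $R\ne B(x)$. This holds for every such $R$, so $F\not\ge C$.

Set $y=x+Z_R$. If $E_v\subset x^\perp$, then $(y,E_v)=(Z_R,E_v)\le0$. Otherwise $E_v\not\subset|F|$, and $(y,E_v)\le(x',E_v)\le0$. So $y\in\cS'$. If $M$ were not in $A(y)$, Lemma~\ref{lem:step} would give $F-Z_R\ge Z_{B(y)}\ge C$. Hence $M\in A(y)$. Finally $H^0(\cL_y)=H^0(\cL_x)$, so \eqref{eq:colength} gives $g(y)=g(x)+\chi(Z_R)=g(x)+1$.
\end{proof}

\begin{theorem}\label{th:ell}
Let $(X,o)$ be elliptic, let $\pi$ be any resolution, and let $M\in\Cl_h$. Among the $x\in\Phi_h$ with $M\in A(x)$ exactly one has maximal $g(x)$, and for this $x$ the full sheaf of $M$ is $\cL_x(M)$. For each $x\in\Phi_h$, the modules whose full sheaf has Chern class $-x$ form the nonempty set
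\[
A(x)\setminus\bigcup\{A(y)\,:\,y\in\Phi_h,\ g(y)=g(x)+1\}.
\]
\end{theorem}
\begin{proof}
Let $x\in\Phi_h$ and $M\in A(x)$. We claim that either $\cL_x$ is full, or $M\in A(y)$ for some $y\in\Phi_h$ with $g(y)=g(x)+1$. Choose a chain of admissible successors $x_0=t_i,x_1,\dots,x_m=x$. By Lemma~\ref{lem:succ}(a), $M$ lies in every $A(x_a)$.

\smallskip
\noindent\textbf{Case 1:} $M\notin A(t_j)$ for all $j<i$. By \eqref{eq:start} and Lemmas~\ref{lem:step} and~\ref{lem:succ}(a), we have $H^0(\Rs,\cL_x)=H^0(U,\cL_x)$. If $\cL_x$ has no fixed component, it is full. Otherwise $M\in A(y)$ for a successor $y$ of $x$, by Lemma~\ref{lem:succ}(b). If $A(y)=A(t_j)$, then $j\ge i$, so $g(t_j)\le g(t_i)<g(y)$. This contradicts Lemma~\ref{lem:cosets}. Hence $y$ is admissible and lies in $\Phi_h$.

\smallskip
\noindent\textbf{Case 2:} $M\in A(t_j)$ for some $j<i$. Take the largest such $j$. By Lemma~\ref{lem:step}, $h^1(\cL_{t_j})=h^1(\cL_{t_i})+1$, that is, $g(t_j)=g(t_i)+1$. If $m\ge1$, then $A(x_1)$ and $A(t_j)$ are cosets of the same group and both contain $M$. So they coincide, contrary to the admissibility of $x_1$. Hence $x=t_i$, and $y=t_j$ has the required property.

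\smallskip
This proves the claim. Every $M\in\Cl_h$ lies in $A(t_n)$, so we can choose $x\in\Phi_h$ with $M\in A(x)$ and $g(x)$ maximal. By the claim $\cL_x$ is full. A module has only one full sheaf, so $x$ is unique. This and the claim give the stated description of the modules with Chern class $-x$. The set is nonempty because a coset is not a finite union of cosets of smaller dimension.
\end{proof}

\begin{example}
Let $(X,o)$ be minimally elliptic and $|C|=E$. Then $B(x)=\emptyset$ for all $x\ne0$, so there are no successors. Thus $\Phi_h=\{s_h\}$ for $h\ne0$, and $\Phi_0=\{0,Z_{min}\}$. The full line bundles are $\cO$, all bundles with Chern class $-s_h$ for $h\ne0$, and all bundles with Chern class $-Z_{min}$ other than $\cO(-Z_{min})$. This is the list of \cite{NR}, now without the assumption that the $E_v$ are smooth and rational.
\end{example}

\begin{example}
Let $E=E_0\cup E_1$, where $E_0$ is a smooth elliptic curve with $E_0^2=-1$, and $E_1$ is a smooth rational $(-2)$-curve meeting it transversally at $p$. Write $\cO_{E_0}(-E_0)=\cO_{E_0}(q)$, and assume $q\ne p$. Here $H=0$ and
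\[
t_0=0,\qquad t_1=E_0+E_1=E_1^*,\qquad t_2=2E_0+E_1=E_0^*.
\]
Lemma~\ref{lem:step} for $M=\cO_X$ gives $p_g=1$. The only successor that arises is $y=t_2+E_1=2E_1^*$. It is admissible if and only if $\cO_{E_0}(2p-2q)$ is nontrivial. So there are three Chern classes if $p-q$ has order two, and four otherwise. The list is therefore not determined by the graph and $p_g$. The pair $(1,2E_1^*)$ violates \eqref{A} for $\ell=E_1$.
\end{example}

\section{Full sheaves and special divisors on curves}\label{sec:BN}

Let $\Gamma$ be a smooth projective curve of genus $g$, and let $d,\rho\ge0$ with $n=g-d+\rho\ge1$. As usual, $W^\rho_d(\Gamma)=\{\xi\in\Pic^d(\Gamma):h^0(\xi)\ge\rho+1\}$. Fix $b>d+2n+2g$.

By plumbing, construct a surface $\Rs$ containing $E_0\cong\Gamma$ with $E_0^2=-b$, and disjoint smooth rational $(-2)$-curves $E_1,\dots,E_n$ meeting $E_0$ transversally at general points $p_1,\dots,p_n$. The configuration is negative definite, so it contracts to a normal surface singularity. Set $\ell'=dE_0^*+2\sum_{i\ge1}E_i^*$.

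\begin{theorem}\label{th:BN}
Restriction to $E_0$ identifies the full line bundles with Chern class $-\ell'$ with a dense subset of $W^\rho_d(\Gamma)$. In particular $(1,\ell')$ is realized if and only if $\Gamma$ carries a linear series of degree $d$ and dimension $\rho$.
\end{theorem}
\begin{proof}
Let $\cN$ be a nef line bundle and $k\ge1$. Then $\cN(-kE)$ has degree greater than $2g-2$ on $E_0$ and positive degree on the other curves. So $H^1(\cN(-kE)|_E)=0$ for all $k\ge1$, whence $H^1(\cN(-E))=0$. Thus $H^0(\cN)\to H^0(\cN|_E)$ is onto. Taking $\cN=\cO$ gives $\Pic(\Rs)=\Pic(E)$. So $\cL\mapsto\xi=\cL|_{E_0}$ is a bijection from the line bundles with Chern class $-\ell'$ onto $\Pic^d(\Gamma)$, and $\cL$ has no fixed component if and only if $h^0(\xi)>0$.

Let a nonzero section of $\cL$ on $U$ have order $-m_i$ along $E_i$. Then $\cL(\sum m_iE_i)$ is nef, so
\[
m_i\le1+m_0/2\quad(i\ge1),\qquad bm_0\le d+\textstyle\sum_{i\ge1}m_i.
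\]
By the choice of $b$ this forces $m_0\le0$ and $m_i\le1$. Hence $H^0(U,\cL)=H^0(\cN)$ for $\cN=\cL(E_1+\dots+E_n)$. This bundle is nef, is trivial on $E_1,\dots,E_n$, and restricts to $\xi(p_1+\dots+p_n)$ on $E_0$. So $H^0(\cN)=H^0(\cL)$ exactly when all sections of the latter bundle vanish at all the $p_i$. By Proposition~\ref{prop:Kahn}, $\cL$ is full if and only if
\begin{equation}\label{eq:BN}
0<h^0(\xi)=h^0(\xi(p_1+\dots+p_n)).
\end{equation}
By Riemann--Roch the right side is at least $\rho+1$, so \eqref{eq:BN} implies $\xi\in W^\rho_d(\Gamma)$.

Conversely, on each irreducible component of $W^\rho_d(\Gamma)$ choose a point $\xi_0$ where $h^0$ is minimal. Then $h^0(\omega_\Gamma\otimes\xi_0^{-1})\ge n$, so $n$ general points impose independent conditions on these sections. This is \eqref{eq:BN} for $\xi_0$. By semicontinuity \eqref{eq:BN} holds on a dense open subset of the component.
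\end{proof}

\begin{remark}
For $g=3$, $d=2$ and $\rho=1$, the pair $(1,\ell')$ is realized exactly when $\Gamma$ is hyperelliptic. Its full sheaf then has $h^1=2$, while a general line bundle without fixed components and with the same Chern class has $h^1=1$. So the restriction to the least $h^1$ in Theorem~\ref{T1}(3) cannot be omitted.
\end{remark}

\end{document}
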